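# Exceptional times of dynamical random walks under a second moment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khoshnevisan, Levin and Méndez-Hernández computed the Hausdorff dimension of the set of times at which a dynamical *Gaussian* walk exceeds a given envelope infinitely often. We determine the Hausdorff measure of this set, for general gauges and for *every* step distribution with mean zero and finite variance. We give a necessary and sufficient condition for the Gaussian dimension formula to remain valid. We also show that recurrence on $\mathbb Z$ is dynamically stable under $1+\varepsilon$ moments, in place of $2+\varepsilon$. These results settle two problems of those authors.

## 1. Introduction

Let $X$ have law $\nu$. Let $X_1(\cdot),X_2(\cdot),\dots$ be independent stationary right-continuous processes, each resampled from $\nu$ at the times of a rate-one Poisson clock. The dynamical walk is $S_n(t)=X_1(t)+\dots+X_n(t)$. Except in statements about recurrence, we assume $\mathbb EX=0$ and $\mathbb EX^2=1$.

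Write $L_2x=\log\log(x\vee e^e)$ and $L_3x=\log L_2x$, and let $\bar\Phi$ be the standard normal tail. An *envelope* is a nondecreasing function $H:[1,\infty)\to[1,\infty)$. Its exceptional set is
$$\Lambda_H=\{t\in[0,1]:S_n(t)>H(n)\sqrt n\text{ for infinitely many }n\}.$$
Put $\mathsf d(\delta)=\max\{0,\min\{1,(4-\delta)/2\}\}$. We use the conventions $\sup\varnothing=0$ and $\dim_{\rm H}\varnothing=0$. Positive constants $c,C$ may change from line to line.

### Previous results

Benjamini, Häggström, Peres and Steif [2] introduced the model. They proved that, almost surely, the law of the iterated logarithm holds at all times $t$.

For **standard normal** $\nu$, Khoshnevisan, Levin and Méndez-Hernández proved in [10] and [11, Theorem 1.1] that, almost surely,
$$\Lambda_H\ne\varnothing\iff\int_1^\infty H^4\,\bar\Phi(H)\frac{dx}x=\infty,\tag{1}$$
$$\dim_{\rm H}\Lambda_H=\mathsf d(\delta(H)),\qquad \delta(H)=\sup\Big\{\zeta>0:\int_1^\infty H^\zeta\,\bar\Phi(H)\frac{dx}x<\infty\Big\}.\tag{2}$$
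In the same Gaussian setting, [11] characterizes the compact sets that meet $\Lambda_H$ and gives a test for its Riesz capacities. Problem 9.1 of [11] asks whether (2) holds under $2+\varepsilon$ moments. It was left open even for $\pm1$ steps.

For centered walks on $\mathbb Z$, recurrence at all times was proved for bounded steps in [2] and under $2+\varepsilon$ moments in [11, Theorem 1.5]. Problem 9.2 of [11] asks whether finite variance suffices. I know of no later improvement of these results.

At a single fixed time, the integral test under finite variance is due to Feller [9], Einmahl [8], and Dierickx and Einmahl [6]. It involves a truncated variance, as ours does.

### New results

Put
$$\tau(x)=\mathbb E[X^2;X^2>x],\qquad \sigma(x)=\max\{\tfrac12,\sqrt{1-\tau(x)}\}.$$
A *weight* is a positive nonincreasing function $w$ on $(0,1]$ with $w(r/2)\le Cw(r)$ and $w(r)\le C/r$. Define
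$$J(H;w)=\int_1^\infty H(x)^2\,w\big(H(x)^{-2}\big)\,\bar\Phi\Big(\frac{H(x)}{\sigma(x)}\Big)\frac{dx}x .$$

For nonempty $E\subset[0,1]$, let $N_E(r)$ be the largest size of a subset of $E$ whose points are at mutual distance at least $r$. This is a weight.

A *gauge* is a continuous nondecreasing function $g$ on $[0,\infty)$ that vanishes only at $0$. Its Hausdorff measure is $\mathcal H^g$. A nonempty compact set $E$ is *$s$-regular* if $\mathcal H^s(E\cap[x-r,x+r])\asymp r^s$ for $x\in E$ and $r\le1$. The main example is $E=[0,1]$ with $s=1$.

**Theorem 1.** *Let $\nu$ be any law with mean zero and variance one, and let $H$ be an envelope.*

*(a) Let $E\subset[0,1]$ be $s$-regular, $0<s\le1$. Let $g$ be a gauge such that $w(r)=g(r)/r^s$ is nonincreasing.*

- *If $J(H;w)<\infty$, then $\mathcal H^g(\Lambda_H\cap E)=0$ a.s.*
- *If $J(H;w)=\infty$, then a.s. $\mathcal H^g(\Lambda_H\cap B)=\mathcal H^g(B)$ for every ball $B$ of $E$.*

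*(b) Let $E\subset[0,1]$ be nonempty and compact. If $E$ is covered by countably many nonempty sets $E_m\subset[0,1]$ with $J(H;N_{E_m})<\infty$, then $\Lambda_H\cap E=\varnothing$ a.s. Otherwise $\Lambda_H\cap E\neq\varnothing$ a.s.*

Let $J_\zeta(H)=\int_1^\infty H^\zeta\,\bar\Phi(H/\sigma)\,dx/x$ and $\delta_\nu(H)=\sup\{\zeta>0:J_\zeta(H)<\infty\}$.

**Theorem 2.** *Let $\nu$ have mean zero and variance one.*

*(a) Almost surely $\dim_{\rm H}\Lambda_H=\mathsf d(\delta_\nu(H))$, and $\Lambda_H\ne\varnothing$ if and only if $J_4(H)=\infty$.*

*(b) The Gaussian formula (2) holds for every envelope if and only if $\tau(x)=o(L_3x/L_2x)$.*

*(c) The Gaussian test (1) holds for every envelope if and only if $\tau(x)=O(1/L_2x)$. In that case $\sigma$ can be replaced by $1$ throughout Theorem 1.*

Both conditions hold if $\mathbb E[X^2L_2|X|]<\infty$, and in particular under $2+\varepsilon$ moments. Both can fail under finite variance, since $\tau$ can tend to zero arbitrarily slowly.

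For general gauges, Theorem 1(a) is new even in the Gaussian case. For example, take Gaussian or $\pm1$ steps and $H^2=2L_2+\theta L_3$ with $3<\theta<5$. If $g(r)=r^{(5-\theta)/2}(\log 1/r)^{-\beta}$ near $0$, then $\mathcal H^g(\Lambda_H)$ is infinite for $\beta\le1$ and zero for $\beta>1$.

Problem 9.1 also asks whether the tail estimate [11, Theorem 1.2] extends to all laws with $2+\varepsilon$ moments. In its stated range $z_n=o(n^{1/4})$ it does not. For a symmetric law with polynomial tails and $z_n=n^{1/5}$, we have $\mathbb P(S_n(0)\ge z_n\sqrt n)\ge\frac12\mathbb P(X\ge z_n\sqrt n)\gg\bar\Phi(z_n)$.

The main tool is a strong approximation that is uniform in dynamical time. Write $\|f\|=\sup_{[0,1]}|f|$. Let $Z_k$ be independent stationary Ornstein–Uhlenbeck (OU) processes with covariance $e^{-|t-t'|}$, and let $U_n=Z_1+\dots+Z_n$.

**Theorem 3.** *The sequences $(X_k)$ and $(Z_k)$ can be coupled so that, almost surely:*

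*(a) $\|S_n-U_n\|=o(\sqrt{nL_2n})$;*

*(b) for all $\varepsilon,p>0$ and all sufficiently large $n$,*
$$\max(\|S_n\|,\|U_n\|)\ge\varepsilon\sqrt{nL_2n}\quad\Longrightarrow\quad\|S_n-\sigma(n)U_n\|\le\frac{\sqrt n}{(L_2n)^p}.$$

The last result has an independent proof.

**Theorem 4.** *Let $\nu$ be any law on $\mathbb Z$, and let $G(n)=\sum_{k=0}^{n-1}\mathbb P(S_k(0)=0)$. If $\limsup_n\log G(n)/\log n>0$, then almost surely, for every $t\ge0$, $S_n(t)=0$ for infinitely many $n$. The hypothesis holds whenever $\mathbb EX=0$ and $\mathbb E|X|^p<\infty$ for some $p>1$.*

I do not determine whether $p=1$ suffices.

## 2. Proof of Theorem 3

Two ideas come from the fixed-time work [6, 8, 9]: approximating accurately only when the sums are large, and discarding a sparse set of blocks.

**Lemma 5.** *For $k\le N$, let $\xi_k(t)=f_k(X_k(t))$ be centered, with $|f_k|\le b$ and total variance at most $V$. Put $\Sigma_n=\sum_{k\le n}\xi_k$. For $x>0$ and $0<\delta\le1$,*
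$$\mathbb P\big(\max_{n\le N}\|\Sigma_n\|\ge x\big)\le Ce^{-c\min(x^2/V,\;x/b)},\tag{3}$$
$$\mathbb P\Big(\max_{n\le N}\sup_{t\le\delta}|\Sigma_n(t)-\Sigma_n(0)|\ge x\Big)\le Ce^{-c\min(x^2/(\delta V),\;x/b)}.\tag{4}$$
*The constants are absolute. If instead each $\xi_k$ is a constant multiple of $Z_k$, the same bounds hold with $x/b$ omitted.*

*Proof.* Let $M_n(t)$ be either $e^t\Sigma_n(t)$, with $T=1$, or $e^t\Sigma_n(t)-\Sigma_n(0)$, with $T=\delta$. These are martingales in $t$ for a common filtration, so $\max_ne^{\lambda M_n(t)/2}$ is a submartingale. Also, $M_n(T)$ is a martingale in $n$. Two applications of Doob's $L^2$ inequality give
$$\mathbb E\sup_{t\le T}\max_ne^{\lambda M_n(t)}\le16\,\mathbb Ee^{\lambda M_N(T)}.$$

The summands of $M_N(T)$ are independent, centered and bounded by $4b$. Their total variance is at most $V'=e^2V$ in the first case and $V'=(e^{2\delta}-1)V$ in the second. Hence $\mathbb Ee^{\lambda M_N(T)}\le e^{\lambda^2V'}$ for $|\lambda|\le1/(4b)$. In the Gaussian case this holds for all $\lambda$.

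Chernoff's bound gives (3). It also gives (4), because in the second case $|\Sigma_n(t)-\Sigma_n(0)|\le|M_n(t)|+\delta|\Sigma_n(0)|$. ∎

We use Zaitsev's theorem [13], in the form stated in [4, (1.1)]:

> A sum $V$ of independent centered vectors in $\mathbb R^d$, each of Euclidean norm at most $B$, can be coupled, for any given $x>0$, with a centered Gaussian vector $V'$ of the same covariance so that $\mathbb P(|V-V'|>x)\le Cd^2\exp(-cx/(d^2B))$. The constants are absolute.

Let $B_1=\{1,2,3,4\}$ and $B_j=(4^{j-1},4^j]\cap\mathbb N$ for $j\ge2$. Put
$$K_j=\lceil e^{\sqrt{\log j}}\rceil,\qquad b_j=2^jK_j^{-30},\qquad a_j=2^j\sqrt{\log j}.$$
Then $K_j=j^{o(1)}$, $K_{j+1}/K_j\to1$, and $K_j$ grows faster than every power of $\log j$. For $k\in B_j$ set
$$Y_k(t)=X_k(t)\mathbf 1_{\{|X_k(t)|\le b_j\}}-\mathbb E[X;|X|\le b_j],\qquad v_j^2=\operatorname{Var}Y_k(0),\qquad Z_k'=v_jZ_k.$$
Let $T_n=\sum_{k\le n}Y_k$ and $W_n=\sum_{k\le n}Z_k'$. The processes $Y_k$ and $Z_k'$ have the same covariance.

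**Step 1: the coupling.** Take $j$ large and write $K=K_j$. Cut $B_j$ into at most $K^4$ consecutive pieces of length at most $2\cdot4^jK^{-4}$. Cut $[0,1]$ into $K^4$ equal intervals. Record $\sum_{k\in B_j,\,k\le n}Y_k(t)$ for $n$ the right endpoint of a piece and $t$ the left endpoint of an interval.

The resulting vector has dimension at most $K^8$. It is a sum of independent centered vectors of norm at most $2b_jK^4$. By Zaitsev's theorem, it can be coupled with the analogous vector for the $Z_k'$ so that the two differ by at most $2^j/K$, except with probability $CK^{16}e^{-cK^9}$.

Using regular conditional distributions, extend this to a coupling of $(X_k)_{k\in B_j}$ with $(Z_k)_{k\in B_j}$. Do this independently for different $j$, with any coupling for the first few blocks.

Apply (3) to each piece and (4) to each time interval, with $x=2^j/K$, for both processes. All the resulting oscillations are at most $2^j/K$, except with probability $CK^4e^{-cK^2}$. The exceptional probabilities are summable in $j$. So almost surely, for large $j$,
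$$\max_{n\in B_j}\Big\|\sum_{k\in B_j,\,k\le n}(Y_k-Z_k')\Big\|\le5\cdot2^j/K_j.$$
Summing over blocks gives
$$\max_{n\le4^j}\|T_n-W_n\|=O(2^j/K_j)\quad\text{a.s.}\tag{5}$$

**Step 2: rough bounds.** We claim that almost surely, uniformly in $n\le4^j$,
$$\|U_n\|=O(a_j),\qquad\|W_n-U_n\|=o(a_j),\qquad\|S_n-T_n\|=o(a_j).\tag{6}$$
The first two bounds follow from the Gaussian form of (3), the fact that $v_j\to1$, and Borel–Cantelli.

For the third we use de Acosta's truncation [1]. Fix $\theta>0$ and put $\beta_k=\theta\sqrt{k/L_2k}$. For $k\in B_i$, the process $X_k-Y_k$ is the sum of the centered versions of
$$X_k\mathbf 1_{\{b_i<|X_k|\le\beta_k\}}\qquad\text{and}\qquad X_k\mathbf 1_{\{|X_k|>b_i\vee\beta_k\}}.$$
The expected number of samples used by $X_k$ on $[0,1]$ is two, so
$$\mathbb P(\|X_k\|>y)\le2\,\mathbb P(|X|>y).\tag{7}$$
Since $\sum_{k:\beta_k<y}(kL_2k)^{-1/2}\le Cy/\theta$, it follows that
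$$\sum_k\frac{\mathbb E[\|X_k\|;\|X_k\|>\beta_k]}{\sqrt{kL_2k}}\le\frac C\theta\,\mathbb EX^2<\infty.$$
By Kronecker's lemma, the second parts contribute $o(a_j)$ a.s.

For $k\le4^j$, the first parts are bounded by $C\theta2^j/\sqrt{\log j}$ and have total variance $o(4^j)$. By (3), for large $j$, their partial sums exceed $\varepsilon a_j$ in norm with probability at most $Cj^{-c\varepsilon/\theta}$. For each $\varepsilon>0$ this is summable when $\theta$ is small enough.

This proves (6). Part (a) follows from (5) and (6).

**Step 3: truncation is inactive when the walk is large.** Put $e_j=2^j\mathbb E[|X|;|X|>b_j]$. Since $b_{j+1}/b_j\to2$,
$$\sum_jK_j^{-30}e_j=\mathbb E\Big[|X|\sum_{j:\,b_j<|X|}b_j\Big]\le C\,\mathbb EX^2.$$
Let $m=m_j=\lceil\log j\rceil$ and $q_j=\sum_{j-m<i\le j}e_i$. Each $e_i$ occurs in $O(\log(i+1))$ of these sums. Hence
$$\sum_jK_j^{30}q_j\,j^{-\eta}<\infty\qquad\text{for every }\eta>0.\tag{8}$$

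Fix $\varepsilon>0$ and let $A_j=\{\max_{n\le4^j}\|T_n\|\ge\varepsilon a_j\}$. For large $j$, deleting one summand $Y_k$ changes this maximum by at most $Cb_j\le\varepsilon a_j/2$. So by (3) there is $\eta=\eta(\varepsilon)>0$ with the following property. For each $k\le4^j$, the event $A_j$ is contained in an event that is independent of $X_k(\cdot)$ and has probability at most $Cj^{-\eta}$.

Let $D_j$ be the event that $\|X_k\|>b_i$ for some $k\in B_i$ with $j-m<i\le j$. We have $4^i\mathbb P(|X|>b_i)\le K_i^{30}e_i$. By (7) and a union bound over $k$,
$$\mathbb P(A_j\cap D_j)\le CK_j^{30}q_j\,j^{-\eta}.$$
Also, if $q_j>K_j^{-2}$, then $\mathbb P(A_j)\le CK_j^2q_j\,j^{-\eta}$. By (8) and Borel–Cantelli, almost surely for all large $j$,
$$A_j\text{ occurs}\quad\Longrightarrow\quad D_j\text{ fails and }q_j\le K_j^{-2}.\tag{9}$$

**Step 4: conclusion.** Suppose that $n\in B_j$ is large and $\max(\|S_n\|,\|U_n\|)\ge3\varepsilon\sqrt{nL_2n}$. Then $A_j$ occurs, by (5) and (6), so (9) applies. Note that $a_{j-m}=o(2^j/K_j)$.

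For $k\in B_i$ with $j-m<i\le j$, the process $X_k-Y_k$ is now constant on $[0,1]$. Its value is $\mathbb E[X;|X|\le b_i]$, which has modulus at most $2^{-i}e_i$ because $\mathbb EX=0$. Using (6) for the earlier blocks,
$$\|S_n-T_n\|\le o(a_{j-m})+2^jq_j=O(2^j/K_j).$$

For the same indices $i$ we have $b_i\le\sqrt n\le2^j$ and $e_i\le1$. Therefore
$$0\le\sigma(n)^2-v_i^2\le2^{j-i}e_i+4^{-i}e_i^2\le2^{j-i+1}e_i.$$
Since $\sigma(n)\ge\frac12$, (6) gives
$$\|W_n-\sigma(n)U_n\|\le O(a_{j-m})+\sum_{j-m<i\le j}2^{j-i}e_i\,O(a_i)=O(a_{j-m}+a_jq_j)=O(2^j/K_j).$$
Together with (5), this shows $\|S_n-\sigma(n)U_n\|=O(2^j/K_j)$. Letting $\varepsilon$ run through a sequence tending to $0$ proves (b). ∎

## 3. Proof of Theorem 1

We work in the coupling of Theorem 3. We use two standard facts. First, $\bar\Phi(y)e^{y^2/2}$ is decreasing. Second, for each fixed $A$,
$$\bar\Phi(h+y/h)\asymp\bar\Phi(h)\qquad(h\ge1,\ |y|\le A).\tag{10}$$

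### Reduction to envelopes of iterated-logarithm size

Let $\tilde H=(H\vee\sqrt{L_2})\wedge2\sqrt{L_2}$. For any weight, the integrand of $J$ is at most $Cx^{-1}(\log x)^{-3/2}$ wherever the envelope is at least $2\sqrt{L_2x}$. That region therefore never affects convergence.

Suppose that $H(x_m)\le\sqrt{L_2x_m}$ along a sequence $x_m\to\infty$. Integrating over $[\sqrt{x_m},x_m]$ shows that $J(H;w)$ and $J(\tilde H;w)$ are both at least
$$c\,(\log x_m)\,\bar\Phi\big((1+o(1))\sqrt{L_2x_m}\big)\longrightarrow\infty.$$
If there is no such sequence, then $\tilde H=H\wedge2\sqrt{L_2}$ eventually.

Thus $J(H;w)$ and $J(\tilde H;w)$ always converge or diverge together, and when they converge, $\Lambda_H\subset\Lambda_{\tilde H}$. In all cases $\Lambda_{\tilde H}\subset\Lambda_H$ a.s., because $\Lambda_{2\sqrt{L_2}}=\varnothing$ a.s. by the dynamical law of the iterated logarithm [2]. So we may assume
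$$\sqrt{L_2}\le H\le2\sqrt{L_2}.\tag{11}$$

### Discretization

As in [10, 11], we use Erdős's sequence $n_k=\lfloor e^{k/\log k}\rfloor$, for $k$ beyond a large constant. Put $\ell_k=\log k$ and $r_k=1/\ell_k$. Then $\log(n_{k+1}/n_k)\sim r_k$ and $L_2n_k\sim\ell_k$. Define
$$h_k=\frac{H(n_k)}{\sigma(n_k)},\qquad h_k^-=\frac{H(n_k)}{\sigma(n_{k+1})},\qquad h_k^+=\frac{H(n_k)}{\sigma(n_{k-1})},\qquad p_k=\bar\Phi(h_k).$$
The squares of $h_k$ and $h_k^\pm$ lie in $[\ell_k/2,5\ell_k]$.

**Lemma 6.** *For each weight $w$, the integral $J(H;w)$ and the three series $\sum w(r_k)p_k$ and $\sum w(r_k)\bar\Phi(h_k^\pm)$ converge or diverge together.*

*Proof.* Call $k$ irregular if $\sigma(n_{k+1})-\sigma(n_{k-1})>r_k$. Since $\sigma$ is monotone and bounded, the sum of $r_k$ over irregular $k$ is finite. The $k$th term of each series is at most $C\ell_ke^{-\ell_k/4}\le Cr_k$. So irregular indices contribute a finite amount to each series.

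For the other indices, $|h_k^\pm-h_k|\le C/h_k$, and the three terms are comparable by (10).

Finally, on $[n_k,n_{k+1}]$ we have $h_k^-\le H/\sigma\le h_{k+1}^+$ and $H^2w(H^{-2})\asymp\ell_kw(r_k)\asymp\ell_kw(r_{k+1})$. This interval has $dx/x$-measure comparable to $r_k$, which gives the comparison with $J$. ∎

For $u\in[0,1]$ let $I(k,u)=[u-r_k,u+r_k]\cap[0,1]$. Call the pair $(k,u)$ *successful* if $S_{n_k}(t)>H(n_k)\sqrt{n_k}$ for all $t\in I(k,u)$.

**Proposition 7.** *(a) There are events $F(k,u)$ with $\mathbb P(F(k,u))\le C\bar\Phi(h_k^-)$ such that the following holds almost surely, for all large $k$ and all $u$. If $S_n(t)>H(n)\sqrt n$ for some $n\in[n_k,n_{k+1}]$ and $t\in I(k,u)$, then $F(k,u)$ occurs.*

*(b) Let $\Gamma_k\subset[0,1]$ be deterministic $r_k$-separated sets with $\sum_k|\Gamma_k|p_k=\infty$. Then almost surely infinitely many pairs $(k,u)$ with $u\in\Gamma_k$ are successful.*

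*Proof of (a).* Let $F(k,u)$ be the event that $U_n(t)\ge(h_k^--1/h_k)\sqrt{n_k}$ for some $n\le n_{k+1}$ and $t\in I(k,u)$. The stated implication follows from Theorem 3(b) with $p=1$.

The field $e^tU_n(t)$ has the law of $\mathsf B(n,e^{2t})$, where $\mathsf B$ is a Brownian sheet. The reflection principle, applied in each parameter, gives
$$\mathbb P\Big(\sup_{[0,a]\times[0,b]}\mathsf B\ge y\Big)\le4\bar\Phi\big(y/\sqrt{ab}\big).$$
Therefore, by (10),
$$\mathbb P(F(k,u))\le4\bar\Phi\Big((h_k^--1/h_k)\,e^{-2r_k}\sqrt{n_k/n_{k+1}}\Big)\le C\bar\Phi(h_k^-).$$

*Proof of (b).* For $\alpha=(k,u)$ let $\zeta_\alpha=U_{n_k}(u)/\sqrt{n_k}$ and
$$A_\alpha=\{U_{n_k}(t)\ge(h_k+1/h_k)\sqrt{n_k}\ \text{ for all }t\in I(k,u)\}.$$
By Theorem 3(b), it suffices to show that almost surely infinitely many $A_\alpha$ occur.

*First moment.* The process $R(t)=U_{n_k}(t)/\sqrt{n_k}-e^{-|t-u|}\zeta_\alpha$ is independent of $\zeta_\alpha$. Its restrictions to the two sides of $u$ are independent. Each has the law of $e^{-y}B(e^{2y}-1)$, where $y=|t-u|$ and $B$ is a Brownian motion. So $R\ge-\sqrt{r_k}$ on $I(k,u)$ with probability at least $c$.

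Since $r_k\le5/h_k^2$, this event and $\{\zeta_\alpha\ge h_k+A/h_k\}$ together imply $A_\alpha$, for a suitable constant $A$. By (10),
$$cp_k\le\mathbb P(A_\alpha)\le p_k.$$

*Second moment.* Let $\beta=(l,v)$ with $l\ge k$. The correlation of $\zeta_\alpha$ and $\zeta_\beta$ is
$$\rho=\sqrt{n_k/n_l}\;e^{-|u-v|}\le\exp\big(-c(l-k)/\ell_l-|u-v|\big).$$
Call $\alpha$ and $\beta$ *near* each other if $l-k\le\ell_k^3$, and *far* otherwise.

For far pairs, $\rho\ell_l\to0$ uniformly as $k\to\infty$. To see this, consider $l\le2k$ and $l>2k$ separately. The joint density of $(\zeta_\alpha,\zeta_\beta)$ is then at most $Ce^{-(1-\rho)(x^2+y^2)/2}$. By (10),
$$\mathbb P(A_\alpha\cap A_\beta)\le C\,\bar\Phi\big(h_k\sqrt{1-\rho}\big)\,\bar\Phi\big(h_l\sqrt{1-\rho}\big)\le Cp_kp_l.$$

For near pairs, put $a=h_k\wedge h_l$. Then
$$\mathbb P(A_\alpha\cap A_\beta)\le\mathbb P(\zeta_\alpha+\zeta_\beta\ge2a)=\bar\Phi\Big(a\sqrt{\tfrac2{1+\rho}}\Big)\le(p_k+p_l)\,e^{-(1-\rho)\ell_k/8}.$$
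Here $\ell_l\sim\ell_k$, and $(1-\rho)\ell_k\ge c\min\{\ell_k,\ |l-k|+\ell_k|u-v|\}$.

A fixed $\alpha=(k,u)$ is near $O(\ell_k^4)$ indices, counting both $l\ge k$ and $l<k$. By the separation of the sets $\Gamma_l$, the sum of the exponential factors over these indices is at most
$$C\ell_k^4e^{-c\ell_k}+\sum_{|l-k|\le\ell_k^3}\ \sum_{v\in\Gamma_l}e^{-c|l-k|-c\ell_k|u-v|}\le C.$$

Put $s_N=\sum_{k\le N}|\Gamma_k|p_k$, so $s_N\to\infty$. The number of events $A_\alpha$ with $k\le N$ that occur has mean at least $cs_N$ and second moment at most $C(s_N+s_N^2)$. By the Paley–Zygmund inequality, infinitely many occur with positive probability. This event is invariant under finite permutations of the i.i.d. processes $Z_i$. By the Hewitt–Savage law it has probability one. ∎

### Proof of Theorem 1(a)

Let $\Gamma_k$ be a maximal $r_k$-separated subset of $E$. Every point of $E$ is at distance less than $r_k$ from $\Gamma_k$, and $|\Gamma_k|\asymp r_k^{-s}$ by regularity.

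Suppose $J(H;w)<\infty$. By Lemma 6 and Proposition 7(a),
$$\mathbb E\sum_k\sum_{u\in\Gamma_k}g(2r_k)\mathbf 1_{F(k,u)}\le C\sum_kw(r_k)\bar\Phi(h_k^-)<\infty.$$
Almost surely, for every $N$, the intervals $I(k,u)$ with $k\ge N$, $u\in\Gamma_k$ and $F(k,u)$ occurring cover $\Lambda_H\cap E$. Hence $\mathcal H^g(\Lambda_H\cap E)=0$.

For the divergent case we use the mass transference principle of Beresnevich and Velani [3, Theorem 3]. It was applied to random coverings in [7]. For our $E$ and $g$ it states:

> Let $B(x_i,\rho_i)$ be balls of $E$ with $\rho_i\to0$. If $\limsup_iB(x_i,g(\rho_i)^{1/s})$ has full $\mathcal H^s$-measure in $E$, then $\mathcal H^g(B\cap\limsup_iB(x_i,\rho_i))=\mathcal H^g(B)$ for every ball $B$ of $E$.

Suppose $J(H;w)=\infty$. After multiplying $g$ by a constant, we may assume $R_k:=g(r_k)^{1/s}\ge2r_k$. Fix $x\in E$ and let $\Gamma_k(x)=\{u\in\Gamma_k:|u-x|<R_k\}$. The intervals $I(k,u)$ with $u\in\Gamma_k(x)$ cover $E\cap[x-R_k/2,x+R_k/2]$. By regularity,
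$$|\Gamma_k(x)|\ge c(R_k/r_k)^s=c\,w(r_k).$$

Apply Lemma 6 and Proposition 7(b) to the sets $\Gamma_k(x)$. Almost surely, $x\in B(u,R_k)$ for infinitely many successful pairs $(k,u)$ with $u\in\Gamma_k$. By Fubini's theorem, almost surely this holds for $\mathcal H^s$-almost every $x\in E$.

Now apply the mass transference principle to the balls $B(u,r_k)$ of these successful pairs. Their limsup is contained in $\Lambda_H$. ∎

### Proof of Theorem 1(b)

Suppose $J(H;N_{E_m})<\infty$, and let $\Gamma_k$ be a maximal $r_k$-separated subset of $E_m$. By Lemma 6 and Borel–Cantelli, only finitely many events $F(k,u)$ with $u\in\Gamma_k$ occur. So $\Lambda_H\cap E_m=\varnothing$ a.s., which proves the first assertion.

For the converse we follow the category argument of [11]. Call a set *small* if it is empty or has a countable cover as in the statement. Suppose $E$ is not small. Remove from $E$ every open rational interval $V$ for which $E\cap V$ is small. The removed part is small, so the remainder $E'$ is nonempty and compact.

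If an open rational interval $V$ meets $E'$, then $J(H;N_{E'\cap V})=\infty$, since otherwise $E\cap V$ would be small. By Lemma 6 and Proposition 7(b), almost surely, for every such $V$, there are successful pairs $(k,u)$ with $u\in E'\cap V$ and $k$ arbitrarily large.

It follows that for every $N$ the open subset
$$\bigcup_{k\ge N}\operatorname{int}_{[0,1]}\{t:S_{n_k}(t)>H(n_k)\sqrt{n_k}\}$$
of $[0,1]$ meets $E'$ in a dense subset of $E'$. By Baire's theorem, these sets have a common point in $E'$. That point lies in $\Lambda_H$. ∎

## 4. Proof of Theorem 2

**Part (a).** Apply Theorem 1(a) with $E=[0,1]$ and $g(r)=r^\gamma$, $0<\gamma\le1$. Almost surely, $\mathcal H^\gamma(\Lambda_H)=0$ if and only if $J_{4-2\gamma}(H)<\infty$. Taking rational $\gamma$ gives the dimension.

Every nondegenerate interval $V\subset[0,1]$ has $N_V(r)\asymp1/r$. So the test for nonemptiness follows from the proof of Theorem 1(b), with $E=E'=[0,1]$.

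**Sufficiency in (b) and (c).** For large $x$, Mills' ratio gives
$$c\,e^{-H^2\tau}\le\frac{\bar\Phi(H/\sigma)}{\bar\Phi(H)}\le e^{-H^2\tau/2}.\tag{12}$$
The reduction to (11) preserves convergence of $J(H;w)$, and does so also when $\sigma$ is replaced by $1$. The dimension formulas depend only on exponents $\zeta\in[2,4]$, which correspond to the weights $r^{1-\zeta/2}$. So we may assume (11).

If $\tau=o(L_3/L_2)$, the ratio in (12) is $H^{o(1)}$, and hence $\delta_\nu(H)=\delta(H)$. If $\tau=O(1/L_2)$, the ratio lies between two positive constants.

**Necessity.** Fix $\zeta\in\{3,4\}$. For large $x$ let $y(x)$ be the large solution of $y^\zeta\bar\Phi(y)\log x=1$. Then $y(x)^2\sim2L_2x$.

Take a sequence with $x_m\ge x_{m-1}^2$, growing so fast that $y_m=y(x_m)$ is increasing and $y_m\ge2^m$. Put $H=y_1$ on $[1,x_1]$ and $H=y_m$ on $(x_{m-1},x_m]$.

The interval $(x_{m-1},x_m]$ contributes an amount comparable to $y_m^{\zeta'-\zeta}$ to the Gaussian integral with exponent $\zeta'$. So that integral converges exactly when $\zeta'<\zeta$. By (12) and the monotonicity of $\tau$, the same interval contributes at most
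$$y_m^{\zeta'-\zeta}\exp\big(-y_m^2\tau(x_m)/2\big)\tag{13}$$
to $J_{\zeta'}(H)$, for large $m$.

If the condition in (b) fails, take $\zeta=3$ and choose the $x_m$ with $\tau(x_m)\ge\kappa L_3x_m/L_2x_m$ for some $\kappa>0$. The exponential in (13) is eventually at most $y_m^{-\kappa}$. Thus $\delta_\nu(H)\ge3+\kappa$, and $\dim_{\rm H}\Lambda_H<\frac12=\mathsf d(\delta(H))$.

If the condition in (c) fails, take $\zeta=4$ and choose the $x_m$ with $\tau(x_m)L_2x_m\ge m$. By (13), $J_4(H)<\infty$. Thus $\Lambda_H=\varnothing$ a.s., although the integral in (1) diverges. ∎

## 5. Proof of Theorem 4

We smooth the local time at $0$ on a sequence of scales. Consecutive smoothings are very close at a fixed time, and their Dirichlet energies grow only polynomially in the scale ratio. Together these facts keep them close at all times.

### Preliminaries

Write $S_k=S_k(0)$ and $Pf(x)=\mathbb Ef(x+X)$, and let $\mathbf 1_0$ be the indicator of the origin. By the strong Markov property, $\sum_{k<n}P^k\mathbf 1_0(x)\le G(n)$ for all $x$. In particular $G$ is subadditive.

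The last sentence of the theorem follows from the Chung–Fuchs argument. We may take $p\le2$. The von Bahr–Esseen inequality $\mathbb E|S_k|^p\le2k\,\mathbb E|X|^p$ gives $\mathbb P(|S_k|\le Cn^{1/p})\ge\frac12$ for $k<n$. Summing over $k$ gives $n/2\le(2Cn^{1/p}+1)G(n)$.

We use Kac's moment bound. For $v\ge0$ and integers $q\ge1$,
$$\mathbb E\Big(\sum_{k<n}v(S_k)\Big)^q\le q!\,\Big(\sup_x\sum_{k<n}P^kv(x)\Big)^q.\tag{14}$$
It follows by ordering the $q$ time indices and applying the Markov property.

For a bounded function $F$ of $\mathbf X=(X_1,\dots,X_n)$, put
$$Q(F)=\sum_{a=1}^n\mathbb E\big[(F(\mathbf X^{(a)})-F(\mathbf X))^2\,\big|\,\mathbf X\big],$$
where $\mathbf X^{(a)}$ is $\mathbf X$ with its $a$th coordinate resampled. Write $F(t)=F(\mathbf X(t))$. Then, with an absolute constant,
$$\mathbb E\sup_{t\le\delta}|F(t)-F(0)|^2\le C\delta\,\mathbb EQ(F).\tag{15}$$

This is the forward–backward martingale argument of Lyons and Zheng [12]. Let $\mathcal L$ be the generator of $\mathbf X(\cdot)$. Then $M_t=F(t)-F(0)-\int_0^t\mathcal LF(y)\,dy$ is a martingale with $\mathbb EM_\delta^2=\delta\,\mathbb EQ(F)$. By reversibility, the analogous process $M^*$ for the path reversed on $[0,\delta]$ has the same law. Away from the finitely many jump times,
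$$2(F(t)-F(0))=M_t-M^*_\delta+M^*_{\delta-t}.$$
Doob's inequality now gives (15).

### Scales and smoothed local times

By hypothesis, there is $\eta\in(0,1)$ such that $G(2^j)2^{-\eta j}$ is unbounded. Taking record values of this sequence, we find infinitely many $n=2^J$ with
$$G(n2^{-i})\le2^{-\eta i}G(n)\qquad(0\le i\le J).\tag{16}$$
Fix such an $n$. No constant below depends on it.

For $m\ge1$ let $\kappa_m$ be $m$ plus the sum of two independent uniform variables on $\{0,\dots,m-1\}$. Put $f_m=\mathbb E[P^{\kappa_m}\mathbf 1_0]$. Define
$$F_i=\frac1{G(n)}\sum_{k<n}f_{n2^{-i}}(S_k)\quad(0\le i\le J),\qquad F_{J+1}=\frac1{G(n)}\sum_{k<n}\mathbf 1_0(S_k).$$

**Lemma 8.** *For $0\le i\le J+1$ and every even integer $q\ge2$,*
$$\|F_i-F_{J+1}\|_{L^q}\le C_q2^{-\eta i/2},\qquad\|Q(F_i)\|_{L^2}\le C8^i.$$

*Proof.* For $i=J+1$ the first bound is trivial, and $Q(F_{J+1})\le n^3$. So let $i\le J$ and $m=n2^{-i}$.

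*First bound.* Put $u=\mathbb E\sum_{k<\kappa_m}P^k\mathbf 1_0$. Then $0\le u\le\gamma:=3G(m)$ and $u-Pu=\mathbf 1_0-f_m$. Therefore
$$G(n)(F_{J+1}-F_i)=u(0)-u(S_n)+M_n,\qquad M_n=\sum_{k<n}\big(u(S_{k+1})-Pu(S_k)\big).$$
The martingale $M$ has increments bounded by $\gamma$. Its predictable variation is $\langle M\rangle_n=\sum_{k<n}v(S_k)$, where
$$v=P(u^2)-(Pu)^2=P(u^2)-u^2+(u+Pu)(\mathbf 1_0-f_m)\le P(u^2)-u^2+2\gamma\mathbf 1_0.$$
Telescoping gives $\sup_x\sum_{k<n}P^kv(x)\le\gamma^2+2\gamma G(n)\le5\gamma G(n)$.

Burkholder's inequality [5, Theorem 21.1] gives $\mathbb E|M_n|^q\le C_q(\mathbb E\langle M\rangle_n^{q/2}+\gamma^q)$. By (14), $\|M_n\|_{L^q}\le C_q\sqrt{G(m)G(n)}$. The first bound now follows from (16).

*Second bound.* Let $\pi=m^{-1}\sum_{k<m}P^k\mathbf 1_0$. This is a probability vector on $\mathbb Z$ bounded by $\mu:=G(m)/m$, and $f_m=(P^m\mathbf 1_0)*\pi*\pi$. Hence $0\le f_m\le\mu$. Also $\int|\hat\pi|^2=\sum_x\pi(x)^2\le\mu$, where we integrate against normalized Lebesgue measure on the circle.

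Let $\varphi$ be the characteristic function of $X$, and put $\Delta(y)=\sup_x|f_m(x+y)-f_m(x)|$. Then $\Delta\le\mu$. By Fourier inversion and Cauchy–Schwarz,
$$\Delta(y)^2\le\mu\int|\hat\pi(\theta)|^2\,|\varphi(\theta)|^{2m}\,|e^{\mathrm i\theta y}-1|^2\,d\theta.$$
If $X'$ is an independent copy of $X$, then $\mathbb E|e^{\mathrm i\theta(X'-X)}-1|^2=2(1-|\varphi(\theta)|^2)$. Moreover $z^m(1-z)\le1/m$ on $[0,1]$. So the function $\psi(x)=\mu^{-2}\,\mathbb E\Delta(X'-x)^2$ satisfies $0\le\psi\le1$ and $\mathbb E\psi(X)\le2/m$.

Changing one step of the walk by $y$ changes $F_i$ by at most $n\Delta(y)/G(n)$. Thus
$$Q(F_i)\le\Big(\frac{n\mu}{G(n)}\Big)^2\sum_{a=1}^n\psi(X_a)\le4^i\sum_{a=1}^n\psi(X_a).$$
The last sum has independent terms in $[0,1]$ and mean at most $2^{i+1}$. Its $L^2$ norm is therefore at most $C2^i$. ∎

### Uniformity in time

For $0\le i\le J$ let $D_i=F_{i+1}-F_i$ and $\varepsilon_i=2^{-\eta i/4}$. Lemma 8, with $q$ large, gives
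$$\mathbb P(|D_i|>\varepsilon_i)\le C2^{-10i},\qquad\|Q(D_i)\|_{L^2}\le C8^i.$$

Let $\chi_i=\min\{1,(|D_i|/\varepsilon_i-1)_+\}$. The difference $\chi_i(\mathbf X^{(a)})-\chi_i(\mathbf X)$ vanishes unless $|D_i|>\varepsilon_i$ at one of the two configurations. These configurations are exchangeable. By Cauchy–Schwarz,
$$\mathbb EQ(\chi_i)\le2\varepsilon_i^{-2}\,\mathbb E\big[Q(D_i);|D_i|>\varepsilon_i\big]\le C\,2^{i/2}\,8^i\,2^{-5i}\le C2^{-i}.$$
Applying (15) to $\chi_i$, we obtain
$$\mathbb P\Big(\sup_{t\le1}|D_i(t)|\ge2\varepsilon_i\Big)\le\mathbb E\sup_{t\le1}\chi_i(t)^2\le2\,\mathbb E\chi_i^2+C\,\mathbb EQ(\chi_i)\le C2^{-i}.$$

Summing over $i\ge i_0$, we can choose $i_0$, independent of $n$, such that whenever $J\ge i_0$,
$$\mathbb P\Big(\sup_{t\le1}|F_{J+1}(t)-F_{i_0}(t)|>\tfrac1{10}\Big)\le\tfrac1{32}.$$
By (15) and Lemma 8, there is then $\delta\in(0,1]$, independent of $n$, such that
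$$\mathbb P\Big(\sup_{t\le\delta}|F_{i_0}(t)-F_{i_0}(0)|>\tfrac1{10}\Big)\le\tfrac1{32}.$$
Finally, $\mathbb EF_{J+1}=1$, and $\mathbb EF_{J+1}^2\le2$ by (14). The Paley–Zygmund inequality gives $\mathbb P(F_{J+1}(0)\ge\frac12)\ge\frac18$. Combining these three estimates,
$$\mathbb P\Big(\inf_{t\le\delta}\sum_{k<n}\mathbf 1_0(S_k(t))\ge\frac{G(n)}5\Big)\ge\frac1{16}.$$

This holds for infinitely many $n$, and $G(n)\to\infty$. Hence the event
$$\Big\{\inf_{t\le\delta}\sum_{k<n}\mathbf 1_0(S_k(t))\to\infty\ \text{ as }n\to\infty\Big\}$$
has probability at least $1/16$. It is invariant under finite permutations of the i.i.d. processes $X_k(\cdot)$, so it has probability one by the Hewitt–Savage law. By stationarity, the same holds on each interval $[l\delta,(l+1)\delta]$, $l\ge0$. This proves Theorem 4. ∎

## References

1. A. de Acosta, A new proof of the Hartman–Wintner law of the iterated logarithm, *Ann. Probab.* 11 (1983).
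2. I. Benjamini, O. Häggström, Y. Peres, J. Steif, Which properties of a random sequence are dynamically sensitive?, *Ann. Probab.* 31 (2003).
3. V. Beresnevich, S. Velani, A mass transference principle and the Duffin–Schaeffer conjecture for Hausdorff measures, *Ann. of Math.* 164 (2006).
4. P. Berthet, D. Mason, Revisiting two strong approximation results of Dudley and Philipp, arXiv:math/0612701.
5. D. Burkholder, Distribution function inequalities for martingales, *Ann. Probab.* 1 (1973).
6. G. Dierickx, U. Einmahl, A general Darling–Erdős theorem in Euclidean space, arXiv:1608.04549.
7. A. Durand, On randomly placed arcs on the circle, in *Recent Developments in Fractals and Related Fields*, Birkhäuser, 2010.
8. U. Einmahl, The Darling–Erdős theorem for sums of i.i.d. random variables, *Probab. Theory Related Fields* 82 (1989).
9. W. Feller, The law of the iterated logarithm for identically distributed random variables, *Ann. of Math.* 47 (1946).
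10. D. Khoshnevisan, D. Levin, P. Méndez-Hernández, On dynamical Gaussian random walks, *Ann. Probab.* 33 (2005).
11. D. Khoshnevisan, D. Levin, P. Méndez-Hernández, Exceptional times and invariance for dynamical random walks, *Probab. Theory Related Fields* 134 (2006). Numbering follows arXiv:math/0409479.
12. T. Lyons, W. Zheng, A crossing estimate for the canonical process on a Dirichlet space and a tightness result, *Astérisque* 157–158 (1988).
13. A. Yu. Zaitsev, Estimates of the Lévy–Prokhorov distance in the multivariate central limit theorem for random variables with finite exponential moments, *Theory Probab. Appl.* 31 (1987).
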